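\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Frame}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title[The closure of spectral curves of CMC tori in $\R^3$]
{A Short Proof of the Closure Theorem for Spectral Curves of Constant Mean Curvature Tori in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smooth genus $g$ spectral curves of constant mean curvature (CMC) planes in $\R^3$ each carry a pencil of meromorphic differentials. Let $\Rm^g$ be the set of curves whose pencil has a common root, $\Sm^g$ the set where such a root lies on the unit circle and $\Pm^g$ the set of spectral curves of tori. Carberry and Schmidt gave four equivalent descriptions of the points $\Rm^g_{\max}$ at which $\Rm^g$ has maximal dimension, and proved that $\Rm^g_{\max}\subseteq\overline{\Pm^g}\subseteq\Sm^g$. We give a short proof of their theorem. It rests on the observation that the curves with a prescribed common root on the circle always form a smooth submanifold of codimension two. The same proof shows that both inclusions are equalities, as they conjectured.
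\end{abstract}

\maketitle

\section{Introduction}
Every constant mean curvature (CMC) torus in $\R^3$ can be recovered from a real hyperelliptic curve, a line bundle on it and a Sym point $\lambda_0\in S^1$ \cite{PS,Hitchin,Bobenko}. General data of this kind produce a CMC plane, which closes up only if the curve satisfies transcendental periodicity conditions. These can be met in every genus $g\geq2$ \cite{EKT,Jaggy}, so one asks which curves are limits of spectral curves of tori. For tori in the 3-sphere all of them are \cite{CS1}. In $\R^3$ there is an obstruction: two distinguished differentials must both vanish at the Sym point. This confines the closure $\overline{\Pm^g}$ of the spectral curves of tori to a set $\Sm^g=\bigcup_{\lambda_0}\Sm^g_{\lambda_0}$.

The main theorem of Carberry and Schmidt \cite[Theorem~5.8]{CS2} states that four conditions {\bf(A)}--{\bf(D)} on a curve are equivalent and place it in $\overline{\Pm^g}$. They conjectured that these conditions hold throughout $\Sm^g$. This is true for $g=2$, a case analysed in detail in \cite{CKKS}. The recent papers \cite{HOS,Ogilvie} develop the deformation theory further, and record the closure as known in that genus only. We know of no proof of the theorem other than the original one.

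That proof treats $\Sm^g_{\lambda_0}$ as a possibly singular variety, and passes from one condition to another by way of its smooth points and those of a larger variety $\Rm^g$. We show that $\Sm^g_{\lambda_0}$ has no singular points. The reason is that this question does not require deformations preserving the periods of both differentials. One may deal with one differential at a time, and then the required deformation can be written down. Afterwards each of the four conditions is seen to say merely that the curve lies in $\Sm^g$. We never solve the Whitham equations for a pair of differentials, and we need neither the Fermi curve, nor a separation lemma for real subvarieties, nor the induction on the genus from \cite{CS1}.

Several ingredients are taken from earlier work. Period-preserving deformations of a single differential appear in \cite{GS,HKS}, and the one we use is a Schiffer variation at a zero (compare \cite{Wolpert}). The quadratic polynomial $Q$ attached to a deformation of a pair comes from \cite{CS1,CS2}; see also \cite[Lemma~2.2]{HOS}. The three short arguments of section~\ref{sec:closure} adapt ideas from Theorems~5.7, 5.4 and~5.5 of \cite{CS2}, in that order. What is new is Theorem~\ref{thm:smooth}, the direct proof of Lemma~\ref{lem:rigid}, and the resulting organisation. Beyond the spectral description of tori we assume only basic facts about compact Riemann surfaces and smooth maps.

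Sections~\ref{sec:curves} and~\ref{sec:winding} introduce the spaces of spectral curves and the winding number. Section~\ref{sec:whitham} contains the deformation theory. In section~\ref{sec:closure} we state the four conditions and prove the main result, Theorem~\ref{thm:main}.

\section{Spectral curves and periodicity conditions}\label{sec:curves}
We follow the notation of \cite{CS2}. Let $P^d_\R$ be the real vector space of polynomials of degree at most $d$ with $\lambda^d\,\overline{p(1/\bar\lambda)}=p(\lambda)$. For such $p$ the function $\lambda^{-d/2}p$ is real on $S^1$. Write $D$ for the open unit disc. The space $\Hm^g\subset P^{2g}_\R$ consists of the polynomials
\[
a(\lambda)=\prod_{j=1}^g|\eta_j|^{-1}(\lambda-\eta_j)(1-\bar\eta_j\lambda),\qquad \eta_1,\dots,\eta_g\in D\setminus\{0\}\text{ distinct}.
\]
It is a manifold of real dimension $2g$ with local coordinates $\eta_j$, and all closures are taken in it. The spectral curve $X_a$ is the compact Riemann surface of $y^2=\lambda a(\lambda)$. Its branch points lie over the roots of $a$ and over $0,\infty$; the last two are called $x_0,x_\infty$. It has the commuting involutions
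\[
\sigma(\lambda,y)=(\lambda,-y),\qquad\rho(\lambda,y)=(\bar\lambda^{-1},\bar\lambda^{-g-1}\bar y),
\]
and $\rho$ fixes every point over $S^1$. We call a function or form \emph{odd} if $\sigma$ reverses its sign.

For a polynomial $b$ of degree at most $g+1$ put
\[
\Theta_b=\frac{b(\lambda)\,d\lambda}{\lambda y}.
\]
This differential is odd, with at most double poles at $x_0,x_\infty$ and no other poles. It satisfies $\rho^*\Theta_b=-\overline{\Theta_b}$ exactly when $b\in P^{g+1}_\R$. Let $\B_a$ be the space of $b\in P^{g+1}_\R$ for which all periods of $\Theta_b$ are imaginary. There is a unique holomorphic differential whose periods have prescribed real parts, so $b\mapsto b(0)$ is an isomorphism $\B_a\to\C$ of real vector spaces, depending smoothly on $a$. The triples $(a,b_1,b_2)$ with $(b_1,b_2)$ a basis of $\B_a$ form the frame bundle $\Frame^g\to\Hm^g$, whose fibres have dimension four. We abbreviate $\Theta_{b_k}$ to $\Theta_k$.

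Since $\rho$ reverses the intersection form, both of its eigenspaces in $H_1(X_a,\Q)$ are isotropic and so have dimension $g$. Choose cycles $B_1,\dots,B_g$ spanning the invariant one, and transport them to nearby curves. For $b\in\B_a$ and any cycle $C$ we have $\int_{\rho C}\Theta_b=-\overline{\int_C\Theta_b}=\int_C\Theta_b$. Hence \emph{each period of $\Theta_b$ is a fixed rational combination of its periods over $B_1,\dots,B_g$.}

Write $\delta(a)=\deg(\gcd(\B_a))$ and, for $\lambda_0\in S^1$, define
\begin{gather*}
\Rm^g=\{a\mid\delta(a)\geq1\},\qquad
\Sm^g_{\lambda_0}=\{a\mid b(\lambda_0)=0\text{ for all }b\in\B_a\}.
\end{gather*}
By \cite{PS,Hitchin,Bobenko}, in the formulation of \cite[Section~2]{CS2}, the curve $X_a$ belongs to a CMC torus with Sym point $\lambda_0$ if and only if $a\in\Sm^g_{\lambda_0}$ and $\B_a$ has a basis with $\Theta_k=d\log\mu_k$, where $\mu_1,\mu_2$ are holomorphic functions on $X_a\setminus\{x_0,x_\infty\}$ with $\mu_1=\mu_2=\pm1$ over $\lambda_0$. The set of such $a$ is $\Pm^g_{\lambda_0}$. Let $\Sm^g$ and $\Pm^g$ be the unions of these sets over $\lambda_0\in S^1$.

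As $S^1$ is compact, $\Sm^g$ is closed. The roots of $\gcd(\B_a)$ are non-zero and are permuted by $\lambda\mapsto1/\bar\lambda$, so
\begin{equation}\label{eq:one}
\delta(a)=1\quad\Longrightarrow\quad a\in\Sm^g.
\end{equation}
For $g=0$ we have $\B_a=P^1_\R$ and $\Rm^0$ is empty. From now on $g\geq1$.

A rotation $\kappa\in S^1$ acts by
\[
(\kappa\cdot a)(\lambda)=\kappa^ga(\lambda/\kappa),\qquad(\kappa\cdot b)(\lambda)=\pm\kappa^{(g+1)/2}b(\lambda/\kappa).
\]
The two isomorphisms $X_a\to X_{\kappa\cdot a}$ covering $\lambda\mapsto\kappa\lambda$ identify $\Theta_b$ with $\pm\Theta_{\kappa\cdot b}$, so $\B_{\kappa\cdot a}=\kappa\cdot\B_a$. We call a submanifold $M\subset\Hm^g$ a \emph{slice} if for each $a\in\Hm^g$ only finitely many $\kappa$ satisfy $\kappa\cdot a\in M$. Every submanifold contained in $\Sm^g_{\lambda_0}$ is a slice, because $\kappa\cdot a\in\Sm^g_{\lambda_0}$ makes $\lambda_0/\kappa$ a root of $\gcd(\B_a)$.

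\section{The winding number}\label{sec:winding}
Using the \emph{normalised basis} of $\B_a$, with $b_1(0)=1$ and $b_2(0)=i$, set
\[
b_0=b_2-ib_1,\qquad b_\infty=b_2+ib_1=\lambda^{g+1}\,\overline{b_0(1/\bar\lambda)}.
\]
Then $b_0$ has degree $g+1$ and vanishes at $0$, and $\gcd(\B_a)=\gcd(b_0,b_\infty)$. At each point of $S^1$ the polynomials $b_0$, $b_\infty$ and $\gcd(\B_a)$ vanish to the same order. For $a\notin\Sm^g$ the \emph{winding number} $n(a)$ is the degree of $b_0/b_\infty:S^1\to S^1$. If $b_0$ has $m(a)$ roots in $D$, counted with multiplicity, the argument principle gives
\begin{equation}\label{eq:winding}
n(a)=2m(a)-(g+1).
\end{equation}
The sets $V_j=\{a\in\Hm^g\setminus\Sm^g\mid n(a)=j\}$ are therefore open, and they partition $\Hm^g\setminus\Sm^g$.

The next lemma serves only to match the range of indices used in \cite{CS2}. Its proof condenses an argument from Theorem~3.2 there.

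\begin{lemma}\label{lem:range}
The set $V_j$ is empty unless $j\in\{1-g,3-g,\dots,g-1\}$.
\end{lemma}
\begin{proof}
As $b_0(0)=0$, we need only exclude $m(a)=g+1$. In that case $b_0/b_\infty$ is a Blaschke product, so $4\,\Im(\bar b_1b_2)=|b_\infty|^2-|b_0|^2>0$ on $D$. The odd primitives $p_k$ of $\Re\Theta_k$ then define a local diffeomorphism $p=(p_1,p_2)$ from $X^+=\lambda^{-1}(D\setminus\{0\})$ to $\R^2$. It vanishes at the branch points in $X^+$, being odd, and also over $S^1$, since $p\circ\rho=-p$. Near $x_0$ it is an invertible real-linear function of $\lambda^{-1/2}$, up to a bounded term. Hence $p:X^+\setminus p^{-1}(0)\to\R^2\setminus\{0\}$ is proper and thus a covering, and its behaviour at $x_0$ shows that it has one sheet. But $p$ takes all small values near the branch point over $\eta_1$, and it also takes arbitrarily small non-zero values near $|\lambda|=1$. This is a contradiction.
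\end{proof}

\section{Whitham Deformations}\label{sec:whitham}
Consider a smooth path $(a_t,b_t)$ with $b_t\in\B_{a_t}$. A dot denotes the $t$-derivative at fixed $\lambda$, and a prime the $\lambda$-derivative. The differential $\dot\Theta_b$ is odd, has at most double poles at the branch points and no other poles, and satisfies $\rho^*\dot\Theta_b=-\overline{\dot\Theta_b}$. Its periods are the derivatives of those of $\Theta_b$, so they are imaginary. The odd meromorphic functions $u$ with $\rho^*u=-\bar u$, with at most simple poles at the branch points and with no other poles, are the functions $ic/y$ with $c\in P^{g+1}_\R$. Differentiating gives
\begin{equation}\label{eq:basic}
\dot\Theta_b-d\Bigl(\frac{ic}{y}\Bigr)=\frac{2a\dot b-\dot ab-i(2\lambda ac'-ac-\lambda a'c)}{2a}\,\frac{d\lambda}{\lambda y}.
\end{equation}
We apply this first to a single differential.

\begin{theorem}\label{thm:smooth}
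The map $\Hm^g\to\C$, $a\mapsto b_0(\lambda_0)$, is a submersion at every point of its zero set $\Sm^g_{\lambda_0}$. Hence $\Sm^g_{\lambda_0}$ is a smooth submanifold of codimension two in $\Hm^g$.
\end{theorem}
\begin{proof}
Suppose this fails at $a\in\Sm^g_{\lambda_0}$. The numbers $\lambda_0^{-(g+1)/2}b_k(\lambda_0)$ are real. So some non-zero combination $b$ of the normalised basis, with constant real coefficients, has $\dot b(\lambda_0)=0$ along every path through $a$.

Let $\ell\geq1$ be the order of the root $\lambda_0$ of $b$, and put
\[
r=\Bigl(i\,\frac{\lambda+\lambda_0}{\lambda-\lambda_0}\Bigr)^{\ell-1},\qquad c=rb.
\]
Then $r(1/\bar\lambda)=\overline{r(\lambda)}$, so $c\in P^{g+1}_\R$, and $c$ has a simple root at $\lambda_0$. Take a path through $a$ with $\dot\eta_j=-i\eta_jr(\eta_j)$. By the symmetry of $r$, all $2g$ roots $e$ of $a$ obey $\dot e=-ie\,r(e)$, that is, $\dot a(e)=ie\,a'(e)r(e)$. The numerator in \eqref{eq:basic} therefore vanishes at each root of $a$, and the right hand side equals $\Theta_{\tilde b}$ for a polynomial $\tilde b$ of degree at most $g+1$. The left hand side has imaginary periods and is sent by $\rho^*$ to minus its conjugate. Thus $\tilde b\in\B_a$, and so $\tilde b(\lambda_0)=0$. Evaluating the numerator at $\lambda_0$, where $b$ and $c$ vanish and $a$ does not, we obtain
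\[
\dot b(\lambda_0)=i\lambda_0c'(\lambda_0)\neq0,
\]
a contradiction.
\end{proof}

We turn to pairs of differentials. A tangent vector $(\dot a,\dot b_1,\dot b_2)$ to $\Frame^g$ is a \emph{Whitham vector} if all periods of $\dot\Theta_1$ and $\dot\Theta_2$ vanish. By section~\ref{sec:curves} this amounts to $2g$ real linear conditions. Odd differentials have no residues at branch points, so it says that each $\dot\Theta_k$ has an odd primitive $ic_k/y$ with $c_k\in P^{g+1}_\R$. By \eqref{eq:basic} this is equivalent to the Whitham equations
\begin{equation}\label{eq:whitham}
2a\dot b_k-\dot ab_k=i(2\lambda ac_k'-ac_k-\lambda a'c_k),\qquad k=1,2.
\end{equation}
The $c_k$ are unique and depend linearly on the Whitham vector.

\begin{lemma}\label{lem:Q}
For each Whitham vector, $c_1b_2-c_2b_1=Qa$ with $Q\in P^2_\R$ divisible by $\gcd(\B_a)$.
\end{lemma}
\begin{proof}
Near any point of $\C$ we can write $c_k=sb_k+a\tilde c_k$ with $s,\tilde c_1,\tilde c_2$ holomorphic. Indeed, away from the roots of $a$ we may take $s=0$, and near a root \eqref{eq:whitham} allows $s=\dot a/(i\lambda a')$. Then $Q=\tilde c_1b_2-\tilde c_2b_1$ locally, so the rational function $Q/\gcd(\B_a)$ has no pole in $\C$. Finally, $Qa\in P^{2g+2}_\R$ gives $Q\in P^2_\R$.
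\end{proof}

The following statement is part of \cite[Lemma~5.3]{CS2}, where it is derived from the Fermi curve. We use an algebraic plane curve instead.

\begin{lemma}\label{lem:rigid}
Let $(a_t,b_{1t},b_{2t})$ be a smooth path in $\Frame^g$ through $(a,b_1,b_2)$, all of whose velocities are Whitham vectors with $Q=0$. Then every point of the path is a rotation of $(a,b_1,b_2)$.
\end{lemma}
\begin{proof}
Near $x_0$ let $q_k$ be the odd primitive of $\Theta_k$. It has a simple pole, so $q_2=F_t(q_1)$ for a germ $F_t$ meromorphic at $\infty$. Both $\dot q_k$ and $ic_k/y$ are odd primitives of $\dot\Theta_k$, so they agree, and
\[
\dot F_t(q_1)=\dot q_2-\frac{b_2}{b_1}\,\dot q_1=-\frac{iQa}{b_1y}=0.
\]
Thus $F_t=F$ is independent of $t$.

On $X_{a_t}$ consider the meromorphic functions $f=\Theta_2/\Theta_1$ and $h=df/\Theta_1$. The value $f(x_0)=b_{2t}(0)/b_{1t}(0)$ is not real and $f(x_\infty)$ is its conjugate, so $f(x_0)\neq f(x_\infty)$. Near $x_0$ we have $f=F'(q_1)$ and $h=F''(q_1)$. The image of $(f,h)$ is an irreducible algebraic curve in $\P^1\times\P^1$ containing this germ, so it too is independent of $t$. Let $Y$ be its normalisation and $\pi_t:X_{a_t}\to Y$ the induced map. Regarding $f,h$ as functions on $Y$, we have
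\[
\Theta_1=\pi_t^*(df/h),\qquad\Theta_2=\pi_t^*(f\,df/h).
\]

We claim that $\pi_t$ has degree one. The form $df/h$ has a pole at $\pi_t(x_0)$, say of order $l$. At a point of that fibre with ramification index $e$, the form $\Theta_1$ has a pole of order $e(l-1)+1$. Hence this point is $x_0$ or $x_\infty$, the order is two, and $e=1$. As $f$ separates $x_0$ from $x_\infty$, the claim follows.

So $\pi_t^{-1}\circ\pi_0:X_a\to X_{a_t}$ is an isomorphism preserving $\Theta_1$, $\Theta_2$ and $f$. It preserves each of the poles $x_0,x_\infty$, since $f(x_0)=F'(\infty)$ for all $t$. The function $\lambda$ has divisor $2x_0-2x_\infty$, so the isomorphism covers $\lambda\mapsto\kappa\lambda$ for some $\kappa\in\C^*$. It carries the roots of $a$ to those of $a_t$. In both cases the product of the roots has modulus one, so $|\kappa|=1$.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $M$ be a slice. At all points of a dense open subset of $\Frame^g|_M$, the only Whitham vector which is tangent to $\Frame^g|_M$ and has $Q=0$ is zero.
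\end{corollary}
\begin{proof}
The equations \eqref{eq:whitham} and $c_1b_2=c_2b_1$ form a linear system for a tangent vector to $\Frame^g|_M$ and a pair $(c_1,c_2)$. Its coefficients are smooth, so its rank is locally constant on a dense open set. A non-zero solution at a point of that set would extend to a nowhere vanishing local vector field of Whitham vectors with $Q=0$. By Lemma~\ref{lem:rigid} and the definition of a slice, an integral curve of this field would take only finitely many values, which is impossible.
\end{proof}

\section{The Closure of the Spectral Curves of Tori}\label{sec:closure}
For a real subvariety $Z\subseteq\Hm^g$, the local dimension $\dim_aZ$ is the largest $k$ such that every neighbourhood of $a$ in $Z$ contains a $k$-dimensional submanifold of $\Hm^g$. The four conditions of \cite{CS2} on a point $a\in\Rm^g$ are as follows.
\begin{itemize}
\item[{\bf(A)}] $\dim_a\Rm^g=2g-1$.
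\item[{\bf(B)}] $a\in\overline{V_j}$ for at least two different $j\in\{1-g,3-g,\dots,g-1\}$.
\item[{\bf(C)}] $a$ lies in the closure of $\{\tilde a\in\Hm^g\mid\delta(\tilde a)=1\}$.
\item[{\bf(D)}] For some $\lambda_0\in S^1$ we have $a\in\Sm^g_{\lambda_0}$ and $\dim_a\Sm^g_{\lambda_0}=2g-2$.
\end{itemize}
Theorem~\ref{thm:smooth} already shows that {\bf(D)} is equivalent to $a\in\Sm^g$. We now prepare the remaining implications.

\medskip
\begin{center}
$a\in\Sm^g\ \Rightarrow\ a\in\overline{\Pm^g}$
\end{center}

\begin{theorem}\label{thm:dense}
The set $\Pm^g_{\lambda_0}$ is dense in $\Sm^g_{\lambda_0}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:smooth}, $\Sm^g_{\lambda_0}$ is a slice, and the frames over it form a manifold $N$ of dimension $2g+2$. Let $\gamma$ join the two points over $\lambda_0$, avoiding the branch points. Then $\gamma-\rho\gamma$ is a cycle, and the period of $\Theta_k$ over it is $2\,\Re\int_\gamma\Theta_k$. This period is imaginary and hence zero. So we can define locally
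\[
\Psi:N\to\R^{2g+2},\qquad
\Psi=\frac1{2\pi i}\Bigl(\int_{B_1}\Theta_k,\dots,\int_{B_g}\Theta_k,\int_\gamma\Theta_k\Bigr)_{k=1,2}.
\]
A vector in the kernel of $d\Psi$ is a Whitham vector, and $\int_\gamma d(ic_k/y)=0$ gives $c_k(\lambda_0)=0$. Tangency to $N$ gives $b_k(\lambda_0)=\dot b_k(\lambda_0)=0$, whence $c_k'(\lambda_0)=0$ by \eqref{eq:whitham}. Thus $Qa=c_1b_2-c_2b_1$ vanishes to third order at $\lambda_0$. As $a(\lambda_0)\neq0$ and $\deg Q\leq2$, we have $Q=0$.

By Corollary~\ref{cor:generic}, $\Psi$ is therefore a local diffeomorphism on a dense open set, and the frames at which it takes rational values are dense. Multiply such a frame by an integer so that all periods and both integrals over $\gamma$ lie in $2\pi i\Z$. The functions $\mu_k=\exp\int\Theta_k$, with base point over $\lambda_0$, then show that $a\in\Pm^g_{\lambda_0}$.
\end{proof}

\begin{center}
$a\in\Sm^g\ \Rightarrow$ {\bf(C)}\qquad and\qquad{\bf(A)} $\Rightarrow\ a\in\Sm^g$
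\end{center}

\begin{lemma}\label{lem:count}
Every non-empty slice of dimension $2g-2$ contains a point with $\delta\leq1$. So does every non-empty submanifold of $\Hm^g$ of dimension at least $2g-1$.
\end{lemma}
\begin{proof}
Suppose that $\delta\geq2$ on a slice $M$ of dimension $2g-2$. Since $\Frame^g|_M$ has dimension $2g+2$, the Whitham vectors tangent to it at any frame form a space of dimension at least two. By Lemma~\ref{lem:Q}, their polynomials $Q$ lie in a real vector space of dimension at most one. So at every frame some non-zero Whitham vector has $Q=0$, contrary to Corollary~\ref{cor:generic}.

On a submanifold of dimension at least $2g-1$, the local function $\arg\eta_1$ has constant rank on some open subset. One of its level sets therefore contains a submanifold of dimension $2g-2$. This is a slice, because at most $g$ rotations bring one of $\eta_1,\dots,\eta_g$ to a given argument.
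\end{proof}

\begin{center}
{\bf(C)} $\Rightarrow$ {\bf(A)}, {\bf(B)}
\end{center}

\begin{lemma}\label{lem:wall}
If $\delta(a)=1$, then $\Rm^g$ is a smooth hypersurface near $a$, and $a\in\overline{V_j}\cap\overline{V_{j+2}}$ for some $j$.
\end{lemma}
\begin{proof}
The root $\lambda_0$ of $\gcd(\B_a)$ lies on $S^1$ and is a simple root of $b_0$. It extends to a root $\nu$ of $b_0$ depending smoothly on points near $a$. The other roots of $b_0$ stay off $S^1$ and away from the roots of $b_\infty$, and the only root of $b_\infty$ near $\lambda_0$ is $1/\bar\nu$. Hence $\Rm^g$ is given near $a$ by $|\nu|=1$. At $a$ we have $\dot\nu=-\dot b_0(\lambda_0)/b_0'(\lambda_0)$, so $\nu$ is a submersion to $\C$ by Theorem~\ref{thm:smooth}. Thus $|\nu|=1$ is a hypersurface, and by \eqref{eq:winding} the winding numbers on its two sides differ by two.
\end{proof}

It remains to assemble these statements.

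\begin{theorem}\label{thm:main}
For $a\in\Rm^g$, each of the conditions {\bf(A)}, {\bf(B)}, {\bf(C)} and {\bf(D)} is equivalent to $a\in\Sm^g$. Moreover $\overline{\Pm^g}=\Sm^g$. In particular the four conditions are equivalent to one another, each implies $a\in\overline{\Pm^g}$, and this closure is contained in $\Sm^g$.
\end{theorem}
\begin{proof}
Since $\Sm^g$ is closed and contains $\Pm^g$, Theorem~\ref{thm:dense} gives $\overline{\Pm^g}=\Sm^g$.

Suppose $a\notin\Sm^g$. Then {\bf(D)} fails, and so does {\bf(B)}, because some $V_j$ is a neighbourhood of $a$. By \eqref{eq:one}, all points of $\Rm^g$ near $a$ have $\delta\geq2$. Hence {\bf(C)} fails, and by Lemma~\ref{lem:count} so does {\bf(A)}.

Suppose $a\in\Sm^g_{\lambda_0}$. Theorem~\ref{thm:smooth} gives {\bf(D)}. Every open neighbourhood of $a$ in $\Sm^g_{\lambda_0}$ is a slice of dimension $2g-2$ on which $\delta\geq1$, so Lemma~\ref{lem:count} gives {\bf(C)}. By Lemmas~\ref{lem:wall} and~\ref{lem:range}, the points with $\delta=1$ lie in the union of the finitely many closed sets $\overline{V_j}\cap\overline{V_{j+2}}$, $1-g\leq j\leq g-3$. Hence so does $a$, which is {\bf(B)}. Lemma~\ref{lem:wall} also shows that $\dim_a\Rm^g\geq2g-1$. Finally, a non-empty open subset of $\Hm^g$ lying in $\Rm^g$ would contain a point with $\delta=1$ by Lemma~\ref{lem:count}, and this contradicts Lemma~\ref{lem:wall}. So {\bf(A)} holds.
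\end{proof}

The conjecture in \cite{CS2} has a second part, that $\Rm^g\neq\Sm^g$ for $g>2$. We make no claim about it.

\end{document}
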